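\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\breve{\mathbb Q}_p}
\newcommand{\cK}{\mathcal K}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Ho}{\mathrm{Ho}(\mathsf{pro\text{-}ss})}
\newcommand{\Hk}{\mathcal H_k}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

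\begin{document}

\title{Anabelian geometry with \'etale homotopy types over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small\textbf{Abstract} --- Schmidt and Stix showed that a smooth subvariety of a product of hyperbolic curves over a finitely generated extension of $\Q$ can be recovered functorially from its \'etale homotopy type. We prove this over all sub-$p$-adic fields, and even over all generalized sub-$p$-adic fields, for normal instead of smooth varieties. In the smooth case, the homotopy type singles out such a variety among all smooth varieties of its dimension. Point counting over finite fields is replaced by a localization theorem for traces of inertia elements.
\end{quotation}

\section{Introduction}

\subsection{The base field in higher anabelian geometry}
Let $p$ be a prime and let $\Qb$ be the completion of the maximal unramified extension of $\Q_p$. A field is \textbf{sub-$p$-adic} if it embeds into a finitely generated extension of $\Q_p$, and \textbf{generalized sub-$p$-adic} if it embeds into a finitely generated extension of $\Qb$. Mochizuki \cite{Mo99}, \cite{Mo03} proved that hyperbolic curves over these fields are determined by their fundamental groups.

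In higher dimension, Schmidt and Stix replace the fundamental group of a $k$-variety $X$ by its \'etale homotopy type $X_\et$. This is an object of the category
\[
\Hk=\Ho\downarrow k_\et
\]
of morphisms to $k_\et$ in the homotopy category of pro-spaces. Their main result is the following.

\begin{theorem}[\cite{SS} Thm.~1.2]\label{thm:SS}
Let $k$ be finitely generated over $\Q$. If $X$ and $Y$ are smooth, geometrically connected, locally closed subvarieties of products of hyperbolic curves over $k$, then the map $\Isom_k(X,Y)\to\Isom_{\Hk}(X_\et,Y_\et)$ has a functorial retraction.
\end{theorem}

They point out in \cite{SS} Rem.~1.4(i) that they could not extend their method to sub-$p$-adic fields. Following Tamagawa \cite{Ta97}, it counts points in all closed fibres of a model of finite type over $\Z$. Over $\Q_p$ there is only one closed fibre, and it does not distinguish subvarieties which are $p$-adically close. Over $\Qb$ there is not even a Frobenius element.

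For iterated fibrations in hyperbolic curves, larger base fields have been reached since. Hoshi \cite{Ho} constructed anabelian open bases of smooth varieties over generalized sub-$p$-adic fields. Carlson \cite{Ca} proved the isomorphism conjecture for hyperbolic polycurves over sub-$p$-adic fields, and described the dominant maps from smooth proper varieties to proper hyperbolic polycurves by means of \'etale homotopy types. A subvariety of a product of curves is in general not a polycurve, nor even of type $K(\pi,1)$, and these results do not give Theorem~\ref{thm:SS} over $\Q_p$.

\subsection{Main results}
We call a $k$-variety \textbf{admissible} if it is geometrically connected and is the normalization of an integral locally closed subscheme of a product of hyperbolic curves over $k$. In particular, every normal, geometrically connected, locally closed subvariety of such a product is admissible.

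\begin{theorem}\label{thm:main}
Let $k$ be a generalized sub-$p$-adic field, and let $X$ and $Y$ be admissible varieties over $k$. Then
\[
\Isom_k(X,Y)\longrightarrow\Isom_{\Hk}(X_\et,Y_\et)
\]
is injective and has a functorial retraction $r$. In particular, $X_\et\cong Y_\et$ in $\Hk$ implies $X\cong Y$.
\end{theorem}

Theorem~\ref{thm:retraction} characterizes $r$. For smooth varieties of the same dimension, only one of the two has to be related to curves.

\begin{theorem}\label{thm:onesided}
Let $k$ be a generalized sub-$p$-adic field and $Y$ a smooth admissible $k$-variety. Let $X$ be any smooth, geometrically connected $k$-variety with $\dim X\le\dim Y$. If $X_\et\cong Y_\et$ in $\Hk$, then $X\cong Y$ over $k$.
\end{theorem}

Both theorems rest on the next one, which has no hypothesis on $X$ and $Y$. We write $\chi$ for the $\ell$-adic Euler characteristic with compact support.

\begin{theorem}\label{thm:fibres}
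Let $W$ be a product of hyperbolic curves over a generalized sub-$p$-adic field $k$, and let $f:X\to W$ and $g:Y\to W$ be morphisms of $k$-varieties. Suppose that $f_\et=g_\et\gamma$ for an isomorphism $\gamma:X_\et\to Y_\et$ in $\Ho$. Then
\[
\chi\big(f^{-1}(w)\big)=\chi\big(g^{-1}(w)\big)
\]
for every geometric point $w$ of $W$. In particular, if $f$ and $g$ are quasi-finite, they have the same image.
\end{theorem}

\begin{remarks}
(i) The example $X=Y\times\mathbb A^1$ shows that Theorem~\ref{thm:onesided} needs the condition on the dimension.

(ii) We do not claim that $r$ is injective, and we do not extend the description of its kernel in \cite{SS} Thm.~1.9 to our base fields.

(iii) Universal homeomorphisms do not change the \'etale homotopy type, so some condition on the singularities is needed. We do not know whether Theorem~\ref{thm:main} holds for all seminormal subvarieties.
\end{remarks}

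\subsection{Outline}
Section~\ref{sec:homotopy} extracts from \cite{SS} what we need about homotopy types. Section~\ref{sec:curves} shows that an isomorphism of fundamental groups transports morphisms to hyperbolic curves. Over sub-$p$-adic fields this follows from \cite{Mo99} Thm.~A. In general we use the isomorphism theorem of \cite{Mo03} and a profinite form of the Siu--Beauville theorem on pencils, which we deduce from a theorem of Arapura \cite{Ar}. A pro-$\ell$ form for smooth proper varieties appears in \cite{vD} \S1.

The core of the paper is Theorem~\ref{thm:local}. It says that the Galois action on the cohomology of all \'etale coverings of $W$ with values in a sheaf determines the traces on the stalks of that sheaf. We isolate a stalk by a cyclic covering which is ramified very close to the given point and split elsewhere. The difficulty is that only \'etale coverings are at our disposal. We show that the ramified covering is dominated by an \'etale one outside small discs, and we separate the relevant sheet by cutting and regluing.

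The domination statement is proved in section~\ref{sec:coverings}. It depends on resolution of nonsingularities, which goes back to Tamagawa \cite{Ta04}. Lepage \cite{Le} proved the form we need for Mumford curves over $\bar\Q_p$, and Mochizuki and Tsujimura \cite{MT} proved it for all hyperbolic curves over $\bar\Q_p$. Our curves need not be defined over $\bar\Q_p$, so we include a proof. It uses two ideas of Lepage: zeros of Hodge--Tate differentials create genus in $\mu_{p^n}$-coverings, and $\Q_p$-linear relations between partial fractions create such zeros. Resolution of nonsingularities is also used in \cite{OA} to control \'etale coverings on the exterior of finitely many discs.

Section~\ref{sec:retraction} deduces Theorems~\ref{thm:fibres} and~\ref{thm:main}, and section~\ref{sec:onesided} proves Theorem~\ref{thm:onesided}.

\subsection*{Notation and conventions}
All base fields have characteristic zero. A variety is a separated scheme of finite type over a field, and an \'etale covering is a finite \'etale morphism. Hyperbolic curves are smooth and geometrically connected. The empty product of curves is allowed. For a normal, geometrically connected $k$-variety $X$ we put $\Pi_X=\pi_1^\et(X)$ and $\Delta_X=\pi_1^\et(X_{\bar k})$. The group $\Delta_X$ does not change under extension of the base field. A homomorphism of profinite groups is called open if its image is open. References to \cite{SS} follow the numbering of the arXiv version.

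\section{Basic consequences of a homotopy equivalence}\label{sec:homotopy}

Homotopy theory enters our proofs only through the two lemmas of this section.

\begin{lemma}\label{lem:pi1}
Let $X$ and $Y$ be normal, geometrically connected varieties over a generalized sub-$p$-adic field $k$.
\begin{enumerate}
\item[(a)] A morphism $X_\et\to Y_\et$ in $\Hk$ induces functorially a $\Delta_Y$-conjugacy class of homomorphisms $\Pi_X\to\Pi_Y$ over $G_k$.
\item[(b)] If $Y$ is a product of hyperbolic curves, the morphism is determined by this class. It is also determined by its composites with the projections to the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
All open subgroups of $G_k$ have trivial centre by \cite{Mo03} Lem.~4.14. Hence (a) is \cite{SS} Cor.~2.5. Assertion (b) follows from \cite{SS} Prop.~2.4, Lem.~2.7, Prop.~A.16 and Lem.~2.9.
\end{proof}

\begin{definition}\label{def:equiv}
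Two morphisms $X\to W$ and $Y\to W$ of $k$-varieties are \textbf{cohomologically equivalent} if for every field extension $k'/k$, every \'etale covering $W'\to W_{k'}$, every $i$ and every prime $\ell$ there is an isomorphism of $G_{k'}$-modules
\begin{equation}\label{eq:equiv}
H^i\big((X\times_WW')_{\bar k'},\Q_\ell\big)\cong H^i\big((Y\times_WW')_{\bar k'},\Q_\ell\big).
\end{equation}
\end{definition}

This relation is preserved by extension of $k$, by base change to an \'etale covering of $W$, and by composition with an open immersion $W\to\bar W$.

\begin{lemma}\label{lem:equiv}
The morphisms $f$ and $g$ of Theorem~\ref{thm:fibres} are cohomologically equivalent.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a geometric fibre of $W'\to W_{k'}$. Since $\Delta_W$ is finitely generated, it has an open characteristic subgroup $N$ which acts trivially on $\Sigma$. Let $W_N\to W$ be the infinite Galois covering with group $\Pi_W/N$. It is a finite covering of $W_{\bar k}$.

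By \cite{SS} Lem.~2.1 and Prop.~A.6, the isomorphism $\gamma$ can be base changed along \'etale coverings of $W$, functorially in the covering. We apply this to the finite Galois layers of $W_N$, take cohomology with coefficients $\Z/\ell^n$, and pass to the limit over the layers and then over $n$. This gives isomorphisms of $\Pi_W$-modules
\[
H^i(X\times_WW_N,\Q_\ell)\cong H^i(Y\times_WW_N,\Q_\ell).
\]
The left side of \eqref{eq:equiv} is $\big(H^i(X\times_WW_N,\Q_\ell)\otimes\Q_\ell^\Sigma\big)^{\Delta_W}$ with its action of $\Pi_{W_{k'}}/\Delta_W=G_{k'}$, and likewise for $Y$.
\end{proof}

\section{Morphisms to hyperbolic curves}\label{sec:curves}

Our anabelian input is the following theorem of Mochizuki.

\begin{theorem}[\cite{Mo03} Thm.~4.12]\label{thm:mochizuki}
Let $U$ and $V$ be hyperbolic curves over a generalized sub-$p$-adic field $k$. Up to conjugation by $\Delta_V$, every isomorphism $\Pi_U\to\Pi_V$ over $G_k$ is induced by a unique $k$-isomorphism $U\to V$.
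\end{theorem}

In this section we deduce from it:

\begin{proposition}\label{prop:maps}
Let $X$ and $Y$ be normal, geometrically connected varieties over a generalized sub-$p$-adic field $k$, and let $\varphi:\Pi_X\to\Pi_Y$ be an isomorphism over $G_k$. For every dominant morphism $h:Y\to C$ to a hyperbolic curve there is a unique dominant morphism $f:X\to C$ such that $\pi_1(f)$ is $\Delta_C$-conjugate to $\pi_1(h)\varphi$.
\end{proposition}

\subsection{Pencils}
Let $X$ be a normal connected variety over $\CC$ with function field $K$. Let $\tilde K$ be the function field of its profinite universal covering, so that $\Delta_X=\Gal(\tilde K/K)$. For non-constant $u\in K$, let $P_u$ be the algebraic closure of $\CC(u)$ in $\tilde K$, and let $N_u\subset\Delta_X$ be the subgroup which fixes $P_u$ pointwise. It is normal, and
\[
\Delta_X/N_u=\Gal(P_u/P_u\cap K).
\]
Algebraically dependent functions give the same subgroup. On a connected \'etale covering $X'$ of $X$, the function $u$ gives the subgroup $N_u\cap\Delta_{X'}$.

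\begin{lemma}\label{lem:pencils}\
\begin{enumerate}
\item[(a)] If $u$ and $u'$ are algebraically independent, then $N_uN_{u'}$ is open in $\Delta_X$.
\item[(b)] If $\Delta_X/N_u$ is infinite, then every sufficiently large connected \'etale covering $X'$ of $X$ has a surjective morphism to a smooth curve $U$, with function field $P_u\cap\CC(X')$, which induces an isomorphism $\Delta_{X'}/(N_u\cap\Delta_{X'})\cong\Delta_U$.
\item[(c)] If $C$ is a hyperbolic curve and $\psi:\Delta_X\to\Delta_C$ is open, then $\psi(N_u)=1$ for some $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L$ be the algebraic closure of $\CC(u)$ in $\bar K$. The group $G_{KL}$ maps into $N_u$. The field $KL$ is finitely generated over $L(u')$, which is a regular extension of $\CC(u')$. Hence $G_{KL}$ has open image in $G_{\CC(u')}$, and thus in $\Delta_X/N_{u'}$.

(b) Let $D$ be the smooth proper curve with function field $P_u\cap K$. We first show that the rational map from $X$ to $D$ is a morphism. Let $\Gamma$ be the normalization of the closure of its graph. A finite subextension of $P_u/\CC(D)$ gives a curve $D'\to D$ and an \'etale covering $X'\to X$ with function field $K\CC(D')$. The scheme $\Gamma\times_XX'$ is the normalization of $\Gamma$ in this field, so it maps to $D'$. A curve contracted by $\Gamma\to X$ dominates $D$ and lifts to $\Gamma\times_XX'$, so its degree over $D$ bounds that of every $D'$. As $P_u/\CC(D)$ is infinite, there is no such curve. Thus $\Gamma\to X$ is finite and birational, hence an isomorphism.

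Let $U_0\subset D$ be the image of $X$. The extension $\tilde K/K$ is unramified along the prime divisors of $X$. So the ramification index of $P_u$ over $d\in U_0$ divides the multiplicity of each component of the fibre $X_d$. These indices are therefore finite and almost all equal to $1$. Choose a finite Galois $D'\to D$ as above which attains all of them, and let $U\subset D'$ be the preimage of $U_0$. Then $X'\to U$ is surjective and $P_u$ is unramified over $U$. Conversely, an \'etale covering of $U$ pulls back to one of $X'$, so its function field lies in $P_u$. This proves (b) for $X'$. For a covering $X''$ of $X'$, take the covering of $U$ which corresponds to the image of $\Delta_{X''}$.

(c) Let $X^\circ\subset X$ be a smooth affine dense open subset. The characters $\xi$ of the topological fundamental group of $X^\circ$ with $H^1(X^\circ,\xi)\ne0$ form a closed subset $\Sigma$ of the character variety. By \cite{Ar} Prop.~V.1.7, every irreducible component of $\Sigma$ which has positive dimension and contains $1$ consists of the characters pulled back from a smooth curve $D$, along a surjective morphism $X^\circ\to D$ with connected generic fibre.

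Let $\xi$ be a character of finite order of $\Delta_C$. Then $H^1(C,\xi)\neq0$, because $\chi(C)<0$. For characters of finite order, the dimension of $H^1$ can be computed from the profinite fundamental group with coefficients $\bar\Q_\ell$. Since $\Delta_{X^\circ}\to\Delta_C$ is open, it induces an injection on these groups. Thus $\psi^*\xi\in\Sigma$. The characters $\psi^*\xi$ form an infinite divisible group, so their Zariski closure is a torus of positive dimension. Hence they all come from one curve $D$. For a non-constant $u\in\CC(D)$ we obtain
\[
\psi(N_u)\subset[\Delta_C,\Delta_C],
\]
where the bracket denotes the closed commutator subgroup.

Now let $H\subset\Delta_C$ be open, and let $X'$ correspond to $\psi^{-1}(H)$. The same argument gives $u'\in\CC(X')$ with $\psi(N_{u'})\subset[H,H]$. The group $(N_u\cap\Delta_{X'})N_{u'}$ maps into $[\Delta_C,\Delta_C]$, so it is not open. By (a), the functions $u$ and $u'$ are algebraically dependent. Therefore
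\[
\psi(N_u)\cap H\subset[H,H]\qquad\text{for all open }H\subset\Delta_C.
\]
Given $\delta\in\psi(N_u)$ and an open normal subgroup $H_0$, take $H=\langle\delta\rangle H_0$. As $H/H_0$ is cyclic, we get $\delta\in H_0$. Hence $\delta=1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Two dominant morphisms $f_1,f_2:X\to C$ to a hyperbolic curve which induce conjugate homomorphisms $\Delta_X\to\Delta_C$ are equal.
\end{lemma}

\begin{proof}
After passing to corresponding \'etale coverings, we may assume that the smooth compactification $\bar C$ has genus at least $2$. The morphism $f_1-f_2$ from $X$ to the Jacobian of $\bar C$ is trivial on fundamental groups. It is therefore constant, as one sees on curves in $X$. Translation by this constant induces an automorphism of $\bar C$ which is trivial on $H^1$, and hence is the identity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:maps}}
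Embed $k$ into a finitely generated extension $k_1$ of $\Qb$, and identify $\bar k_1$ with $\CC$ as an abstract field. Uniqueness follows from Lemma~\ref{lem:rigid}. Put $\psi=\pi_1(h)\varphi$.

We first work over $\CC$, with connected \'etale coverings $X'$ and $Y'$ which correspond under $\varphi$ and which we enlarge as needed. All groups $N_u$ are taken on these coverings. Let $v$ be the pull-back of a non-constant function on $C$. Since $\pi_1(h)$ is open and kills $N_v$, Lemma~\ref{lem:pencils}(b) gives a factorization $Y'\to V\to C$ with $\Delta_{Y'}/N_v=\Delta_V$. The curve $V$ is hyperbolic. By (c) there is a function $u$ on $X'$ with $\varphi(N_u)\subset N_v$. By (b) we may assume that $\Delta_{X'}/N_u=\Delta_U$ for a morphism $X'\to U$. The curve $U$ is hyperbolic because $\Delta_U$ surjects onto $\Delta_V$. Applying (c) to $\Delta_{Y'}\to\Delta_U$, we find $v'$ with
\[
N_{v'}\subset\varphi(N_u)\subset N_v.
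\]
By (a) the outer groups are equal, so $\varphi(N_u)=N_v$.

Over a finite extension $k_2$ of $k_1$, the coverings $X'$ and $Y'$ have models which correspond under $\varphi$, and the morphisms $X'\to U$ and $Y'\to V\to C$ are defined. Then $\varphi$ induces an isomorphism $\Pi_U\cong\Pi_V$ over $G_{k_2}$. By Theorem~\ref{thm:mochizuki} it comes from an isomorphism $U\cong V$. We obtain a dominant morphism $f':X'\to C$ over $\CC$ which induces $\psi|_{\Delta_{X'}}$.

It remains to descend $f'$. Open subgroups of $\Delta_C$ have trivial centralizer in $\Delta_C$. Hence two homomorphisms to $\Delta_C$, or to $\Pi_C$ over $G_k$, coincide if they agree on a normal subgroup with open image in $\Delta_C$. We may assume that $X'\to X_\CC$ is Galois. Composing $f'$ with a deck transformation does not change the conjugacy class of $\pi_1(f')$, because $\psi$ is defined on $\Delta_X$. By Lemma~\ref{lem:rigid}, $f'$ descends to $f:X_\CC\to C_\CC$, and $f$ induces $\psi|_{\Delta_X}$. Because $\psi$ is defined on $\Pi_X$, the same argument shows that $f$ is invariant under $\Aut(\CC/k)$. So $f$ is defined over $k$, and it induces $\psi$. \qed

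\section{\'Etale coverings of $p$-adic curves}\label{sec:coverings}

From now on $q$ is a fixed odd prime different from $p$. In this section we show that ramification of index $q$ can be imitated, outside small discs, by \'etale coverings.

\subsection{Analytic curves}
In this section curves are smooth and proper over $\CC_p$, and we identify them with their Berkovich spaces. By GAGA their finite \'etale analytic coverings are algebraic. A \textbf{disc} around a point $x\in C(\CC_p)$ is a subset $\{|t|<\rho\}$ or $\{|t|\le\rho\}$, with $\rho\in p^\Q$, of a strictly larger coordinate disc with parameter $t$ centred at $x$.

We say that an open subset of a curve has \textbf{positive genus} if it contains an embedded circle, or a point of type $2$ whose residue curve has positive genus. This property passes from $U$ to its preimage $U'$ in a Galois \'etale covering with group $G$. Indeed, this follows from L\"uroth's theorem and from $H^1(|U|,\Q)=H^1(|U'|,\Q)^G$.

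We recall a consequence of semistable reduction, see \cite{Be90} \S4.3 and \cite{BPR} \S\S3--4. Let $U$ be a connected component of the preimage of an open disc $D$ in an \'etale covering. Over the complement of a sufficiently large closed subdisc of $D$, the space $U$ is a finite disjoint union of open annuli, its \textbf{ends}. Gluing an open disc to each end gives a smooth proper curve $\hat U$, in which $U$ is the complement of finitely many closed discs. The genus of $\hat U$ is positive if and only if $U$ has positive genus.

\begin{definition}
A point $x\in C(\CC_p)$ is \textbf{resolvable} if every open disc around $x$ has a preimage of positive genus in some \'etale covering of $C$.
\end{definition}

The resolvable points form a closed subset of $C(\CC_p)$.

\subsection{Two constructions}
The first lemma is a variant of \cite{Le} \S2.2 without a condition on the order of vanishing.

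\begin{lemma}\label{lem:zeros}
Let $A$ be an abelian variety over a finite extension of $\Qb$. There is a $\Q_p$-subspace $M\subset H^0(A_{\CC_p},\Omega^1)$ which spans this space over $\CC_p$ and has the following property. If $j:C\to A_{\CC_p}$ is a morphism from a connected curve, and $\omega\in M$ satisfies $j^*\omega\ne0$, then every zero of $j^*\omega$ is resolvable.
\end{lemma}

\begin{proof}
We may assume that $A$ has semi-abelian reduction. Its formal group $\hat A$ then has finite height. Let $M$ be the $\Q_p$-span of the invariant forms $d\psi/\psi$, where $\psi:\hat A\to\hat{\mathbb G}_m$ runs through the $\Z_p$-module of homomorphisms over the integers of $\CC_p$. By \cite{Tate} \S4, Prop.~11, these forms span the cotangent space. We regard the generic fibre of $\hat A$ as an open subgroup of $A_{\CC_p}$.

Let $x$ be a zero of $j^*\omega$. After scaling and translating, we have $\omega=d\psi/\psi$ and $j(x)=0$. Let $D=\{|t|<\rho_1\}$ be a disc around $x$, so small that $j(D)\subset\hat A$ and that $j^*\omega=a\,dt$ has no other zero in $D$. Write $|\cdot|_\rho$ for the Gauss norm of radius $\rho$. Fix $\rho_0<\rho_1$, and choose $n$ so large that $b=p^{-n}a$ satisfies
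\begin{equation}\label{eq:large}
|b|_\rho>\rho^{-1}\qquad\text{for }\rho_0\le\rho<\rho_1.
\end{equation}
Extend $\psi:\hat A[p^n]\to\mu_{p^n}$ to a character of $A[p^n]$. Push out the torsor $[p^n]:A\to A$ along this character and pull it back to $C$. We obtain an \'etale covering of $C$ whose restriction $U$ to $D$ is given by $y^{p^n}=\psi\circ j$. On $U$ we have $dy=by\,dt$, and hence
\[
d(gy)=(g'+bg)\,y\,dt
\]
for functions $g$ of $t$. Since $|g'|_\rho\le\rho^{-1}|g|_\rho$, the series $\sum_{i\ge0}(-b^{-1}\tfrac{d}{dt})^i(b^{-1})$ converges on the annulus $\rho_0<|t|<\rho_1$ by \eqref{eq:large}. It solves $g'+bg=1$. So $y\,dt$ is exact on the ends of $U$.

Suppose that $U$ does not have positive genus. Then each component of $U$ is the complement of finitely many closed discs in $\PP^1$. On such a space, a form whose residues on all ends vanish is exact, by the Mittag-Leffler decomposition. Thus $y\,dt$ is exact on $U$. Projecting a primitive to the summand $\mathcal O(D)y$ of $\mathcal O(U)$, we find $g\in\mathcal O(D)$ with $bg=1-g'$. By \eqref{eq:large} we have $|g'|_{\rho_0}<|bg|_{\rho_0}$, which forces $|g'|_{\rho_0}<1$. Then $bg$ does not vanish at $x$. This contradicts $b(x)=0$.
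\end{proof}

\begin{lemma}\label{lem:patch}
Let $C$ be a connected curve and $T$ a finite set of resolvable points. Let $Z\to C$ be a finite morphism of curves which is \'etale outside $T$ and has ramification index $q$ at every point over $T$. Let $D_b$, for $b\in T$, be disjoint open discs around these points.

Then there are closed discs $B_b\subset D_b$ around them, a connected Galois \'etale covering $C'\to C$, and an \'etale covering $Z'\to C$ which over $C\smallsetminus\bigcup B_b$ is isomorphic to $q^2$ copies of $Z\times_CC'$.
\end{lemma}

\begin{proof}
After shrinking $D_b$, we may assume that over $D_b$ the curve $Z$ is a disjoint union of copies of the Kummer covering $t^{1/q}$. Choose $C'$ such that the preimage of each $D_b$ has positive genus. As $C'$ is Galois, every component $U$ of these preimages has positive genus.

Fix $U$. Let $s_i$ be the parameter of the disc which is glued to the $i$-th end of $U$, and let $c_i\in\hat U$ be its centre. On the $i$-th end, $t$ is a constant times $s_i^{e_i}(1+\varepsilon)$ with $e_i\in\Z$ and $|\varepsilon|<1$. So $t^{1/q}$ pulls back to the covering $s_i^{e_i/q}$.

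Let $H$ be the Heisenberg group of order $q^3$ and $z$ a generator of its centre. Every power of $z$ is a commutator, and $\hat U$ has positive genus. By the Riemann existence theorem there is an $H$-torsor on $\hat U\smallsetminus\{c_i\}_i$ with local monodromy $z^{e_i}$ at $c_i$. A connected Galois covering of an annulus of degree prime to $p$ is a Kummer covering (\cite{Be93} Thm.~6.3.5), and the same follows for punctured discs. Hence over the $i$-th punctured disc, and in particular over the $i$-th end, our torsor consists of $q^2$ copies of $s_i^{e_i/q}$.

Thus $\deg(Z/C)/q$ copies of this torsor give an \'etale covering of $U$ which on the ends is isomorphic to $q^2$ copies of $Z\times_CC'$. We glue these coverings along the ends, for all $U$. The result is an \'etale covering $Z'$ of $C'$, as required.
\end{proof}

\subsection{Resolution of nonsingularities}

\begin{proposition}\label{prop:rns}
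Let $C$ be a connected curve of genus at least $2$ which is defined over a finite extension of $\Qb$. Then every point of $C(\CC_p)$ is resolvable.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:zeros} to the Jacobian of $C$, and choose $\omega_1,\omega_2\in M$ linearly independent over $\CC_p$. Let $h=\omega_1/\omega_2:C\to\PP^1$. For $a\in\Q_p$, the form $\omega_1-a\omega_2=(h-a)\omega_2$ vanishes on $h^{-1}(a)$. So all points of $h^{-1}(\Q_p)$ are resolvable.

Since $h^{-1}(\bar\Q_p)$ is dense in $C(\CC_p)$, it suffices to treat a point $x$ with $c=h(x)\in\bar\Q_p$. The elements $(c-a)^{-2}$, for $a\in\Q_p\smallsetminus\{c\}$, lie in a finite extension of $\Q_p$ and are thus linearly dependent. This gives a non-constant rational function
\[
R(z)=\sum_{i=1}^N\frac{\lambda_i}{z-a_i}\qquad(\lambda_i\in\Q_p^\times,\ a_i\in\Q_p\smallsetminus\{c\}\text{ distinct})
\]
with $R'(c)=0$. If $e\in\Q_p$ has large absolute value, then $R^{-1}(e)$ consists of one point of $\Q_p$ near each $a_i$. Choose distinct such values $e_1,\dots,e_q$ different from $R(c)$. Let $\Phi\to\PP^1$ be the cyclic covering $y^q=\prod(z-e_i)$. It is branched exactly at the $e_i$ and has genus $(q-1)(q-2)/2\ge1$.

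Let $C_1$ be a component of the normalized pull-back of $\Phi$ along $R\circ h$. The covering $C_1\to C$ is cyclic of degree $1$ or $q$. Its branch locus $T$ lies in $h^{-1}(\Q_p)$ and does not contain $x$. Since $R\circ h$ is ramified at $x$, the morphism $C_1\to\Phi$ is ramified at the points over $x$. Lemma~\ref{lem:zeros}, applied to the Jacobian of $\Phi$, shows that these points are resolvable on $C_1$.

Let $D$ be a small disc around $x$. We find an \'etale covering $Z\to C_1$ which has positive genus over $D$. Now apply Lemma~\ref{lem:patch} to $Z\to C$, with discs $D_b$ disjoint from $D$. The resulting \'etale covering $Z'\to C$ has positive genus over $D$.
\end{proof}

\section{Local traces}\label{sec:local}

In this section $k$ is a finite extension of $\Qb$, and $\ell\ne p$ is a prime. The field $k$ contains all roots of unity of order prime to $p$, and the completion of $\bar k$ is $\CC_p$. A \textbf{virtual sheaf} is an element of the Grothendieck group of constructible $\Q_\ell$-sheaves.

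\begin{definition}
A virtual sheaf $\cK$ on a $k$-variety $W$ is \textbf{invisible} if
\[
\sum_i(-1)^i\tr\big(\sigma\mid H^i(W'_{\bar k},\cK)\big)=0
\]
for all finite extensions $k'/k$, all \'etale coverings $W'\to W_{k'}$ and all $\sigma\in G_{k'}$.
\end{definition}

\begin{theorem}\label{thm:local}
Let $W$ be a product of proper hyperbolic curves over $k$, and let $\cK$ be an invisible virtual sheaf on $W$. Then $\tr(\sigma\mid\cK_{\bar w})=0$ for all closed points $w\in W$ and all $\sigma\in G_{k(w)}$. In particular, all these stalks have virtual rank zero.
\end{theorem}

\subsection{Preparations}\label{sec:prep}
We call $\sigma\in G_k$ \textbf{generic} if the closed subgroup it generates is isomorphic to $\hat\Z$. The tame quotient and the cyclotomic $\Z_p$-extension give a surjection $G_k\to\hat\Z$. The preimage of $\Z\smallsetminus\{0\}$ consists of generic elements, so these are dense.

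Let $C$ be a smooth proper curve over $k$. We let $\sigma$ act on $C_{\bar k}$ and, by continuity, on the Berkovich space over $\CC_p$. Let $P\to C_{\bar k}$ be a finite morphism of smooth proper curves, and let $\tau$ be an automorphism of $P$ which lifts $\sigma$. Let $B\subset C$ be a $\sigma$-stable union of finitely many disjoint closed discs, possibly empty. Let $U$ be a $\tau$-stable union of connected components of the preimage of $B$, or of the preimage of $C\smallsetminus B$. For a flat constructible $\Z_\ell$-sheaf $A$ on $C$ we put
\[
R\Gamma_c(U,A)=R\varprojlim_n R\Gamma_c(U,A/\ell^n),\qquad L(U,\tau,A)=\tr\big(\tau\mid R\Gamma_c(U,A)\big).
\]
Here we use three facts from Berkovich's \'etale cohomology. The analytic and algebraic cohomology of $P$ agree (\cite{Be93} Thm.~7.1.1). An open subset and its complement give a long exact sequence (\cite{Be93} Prop.~5.2.6). The cohomology of an affinoid over $\CC_p$ with constructible coefficients prime to $p$ is finite (\cite{Be15} Thm.~1.1.1).

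It follows that $R\Gamma_c(U,A)$ is a perfect complex of $\Z_\ell$-modules whose reduction modulo $\ell^n$ is $R\Gamma_c(U,A/\ell^n)$. So $L$ is defined, and it is additive for the decomposition of $P$ into the parts over $B$ and over $C\smallsetminus B$. Components which are moved by $\tau$ contribute zero. Modulo $\ell^n$, the number $L(U,\tau,A)$ depends only on the equivariant sheaf $A/\ell^n$ on $U$.

We write a virtual sheaf as $\cK=A_1-A_2$ with flat $\Z_\ell$-sheaves $A_i$, and extend $L$ by linearity. If $\cK$ is invisible and $\sigma$ is generic, then
\begin{equation}\label{eq:etale}
L(P,\tau,\cK)=0\quad\text{for every \'etale covering $P\to C_{\bar k}$ and every lift $\tau$ of $\sigma$.}
\end{equation}
To see this, choose a model of $P$ and of all its deck transformations over a finite Galois extension of $k$. Some power of $\tau$ differs from the canonical lift on this model by a deck transformation, and a further power equals the canonical lift. Hence $\tau$ defines a continuous descent datum for the group $\hat\Z$ generated by $\sigma$. So $(P,\tau)$ comes from an \'etale covering over a finite extension of $k$ fixed by $\sigma$.

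\subsection{From \'etale to ramified coverings}

\begin{proposition}\label{prop:ramified}
Let $\cK$ be an invisible virtual sheaf on a proper hyperbolic curve $C$ over $k$, and let $\sigma\in G_k$ be generic. Let $Z\to C$ be a cyclic covering of degree $q$ of smooth proper curves over $k$, with non-empty branch locus $T\subset C(\bar k)$. Suppose that there is a map $c:T\to\Z/q$ with $c(\sigma b)=c(b)+1$ for all $b$. Then $L(Z,\sigma,\cK)=0$.
\end{proposition}

\begin{proof}
Choose small disjoint open discs $D_b$ around the points $b\in T$ with $\sigma D_b=D_{\sigma b}$. By Proposition~\ref{prop:rns} we may apply Lemma~\ref{lem:patch}. After enlarging the resulting closed discs $B_b\subset D_b$, we have $\sigma B_b=B_{\sigma b}$. Put
\[
\Omega=C\smallsetminus\bigcup_{b\in T}B_b,
\]
and denote restriction to $\Omega$ by a subscript. The space $\Omega$ is connected. So is $Z_\Omega$, because $Z$ is connected over each annulus $D_b\smallsetminus B_b$. No disc $B_b$ is $\sigma$-stable, so all traces below can be computed over $\Omega$.

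Let $P\to C_{\bar k}$ be a connected \'etale covering which corresponds to a characteristic subgroup of $\Delta_C$ and maps to the covering $Z'$ of Lemma~\ref{lem:patch}. Let $E$ be a connected component of $P_\Omega$. Then $E\to\Omega$ is Galois, and there is an $\Omega$-morphism $\pi:E\to Z_\Omega$.

\smallskip
\emph{Claim: if $\tau$ is a lift of $\sigma$ to $P$ with $\tau E=E$, then $L(E,\tau,\cK)=0$.}

Let $Q=P\times\Z/q$, with $\tau$ acting on the first factor. Let $\theta$ be the automorphism of $Q_\Omega$ which is $(e,i)\mapsto(e,i+1)$ on $E\times\Z/q$ and the identity elsewhere. It has order $q$ and commutes with $\tau$. We define a new \'etale covering $Q'$ of $C$ by regluing $Q_\Omega$ and the $Q|_{D_b}$. Over $D_b\smallsetminus B_b$, we identify the point $z$ of $Q|_{D_b}$ with the point $\theta^{c(b)}z$ of $Q_\Omega$. Since
\[
(\theta\tau)\,\theta^{c(b)}=\theta^{c(\sigma b)}\,\tau,
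\]
the map $\theta\tau$ on $Q_\Omega$ and the map $\tau$ over the discs glue to a lift $\tau'$ of $\sigma$ to $Q'$. The pair $(Q',\tau')$ is algebraic by GAGA. It is defined over $\bar k$, because $C_{\bar k}$ and $C_{\CC_p}$ have the same \'etale coverings. By \eqref{eq:etale},
\[
0=L(Q,\tau,\cK)-L(Q',\tau',\cK)=L(E\times\Z/q,\tau,\cK)-L(E\times\Z/q,\theta\tau,\cK).
\]
The first term on the right is $qL(E,\tau,\cK)$. The second is zero, since $\theta\tau$ moves every component. This proves the claim.

\smallskip
The automorphism $\sigma$ lifts to $P$. Deck transformations act transitively on the components of $P_\Omega$, and $\Gal(E/\Omega)$ acts transitively on $\Hom_\Omega(E,Z_\Omega)$. So there is a lift $\tau$ with $\tau E=E$ and $\pi\tau=\sigma\pi$. Let $H=\Gal(E/Z_\Omega)\subset\Gal(P/C_{\bar k})$. After inverting $\ell$, the cohomology of $Z_\Omega$ is the $H$-invariant part of that of $E$. The claim now gives
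\[
L(Z,\sigma,\cK)=L(Z_\Omega,\sigma,\cK)=\frac1{|H|}\sum_{h\in H}L(E,h\tau,\cK)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
In Steps 1--3, $W=C$ is a curve of genus $g$, and $x\in C$ is a closed point. We may assume that $x$ is rational. By continuity it suffices to consider generic $\sigma$.

\smallskip
\emph{Step 1: comparison with the projective line.}
Choose $m\ge2g$ prime to $pq$. By Riemann--Roch there is a function $u$ on $C$ with a pole of order $m$ at $x$ and no other pole. After scaling $u$, we have $u=t^{-m}$ for a uniformizer $t$ of the henselization of $C$ at $x$. We use $t$ to identify this henselization with that of $\PP^1$ at $0$. The Galois group of its fraction field is
\[
\pi_1^\et(\Gm)=\hat\Z(1)\rtimes G_k.
\]
So every flat constructible $\Z_\ell$-sheaf $A$ on $C$ determines such a sheaf $A^\flat$ on $\PP^1$ which agrees with $A$ on the henselization, is lisse on $\Gm$, and has zero stalk at $\infty$. In the Grothendieck group we have
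\[
\cK^\flat=j_!V+i_*\cK_x,
\]
where $j$ and $i$ are the inclusions of $\Gm$ and $0$, and $V$ is a virtual representation of $\pi_1^\et(\Gm)$.

The fixed field $F$ of $\sigma$ has a cyclic extension of degree $q$. Hence there is $\beta\in F^\times$ with $\sigma(\beta^{1/q})=\zeta\beta^{1/q}$ and $\zeta\neq1$. We replace $k$ by $k(\beta)$, and let $\beta$ tend to $0$ by multiplying it by powers of $p^q$. Consider the smooth cyclic coverings
\[
Z_\beta\to C:\quad y^q=1-\beta^mu^q,\qquad\qquad Z_\beta^\flat\to\PP^1:\quad y^q=1-\beta^mt^{-mq},
\]
and put
\[
I_\beta(-)=L(Z_\beta,\sigma,-)-qL(C,\sigma,-),\qquad I^\flat_\beta(-)=L(Z^\flat_\beta,\sigma,-)-qL(\PP^1,\sigma,-).
\]
For small $\beta$, the branch points of $Z_\beta$ are the solutions $b$ of $u(b)^q=\beta^{-m}$. They satisfy $u(\sigma b)=\zeta^{-m}u(b)$, so the value of $u$ provides a map $c$ as in Proposition~\ref{prop:ramified}. Thus $I_\beta(\cK)=0$.

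Fix $n$. The sheaves $A_i/\ell^n$ and $A_i^\flat/\ell^n$ are isomorphic on a common \'etale neighbourhood of $x$ and $0$ with residue field $k$. Hence they are $\sigma$-equivariantly isomorphic on a small closed disc $B$, over which $Z_\beta$ and $Z^\flat_\beta$ also agree. Outside $B$, the functions $u$ on $C$ and $t^{-m}$ on $\PP^1$ are bounded. For small $\beta$, the binomial series therefore splits both coverings outside $B$ into $q$ sheets, each stable under $\sigma$. So only $B$ contributes to $I_\beta$ and $I^\flat_\beta$, and
\[
I^\flat_\beta(\cK^\flat)\equiv I_\beta(\cK)=0\pmod{\ell^n}.
\]
The points of $Z^\flat_\beta$ over $0$ correspond to the values of $yt^m$, which are the $q$-th roots of $-\beta^m$. None of them is fixed by $\sigma$. Hence $I^\flat_\beta(i_*\cK_x)=-q\tr(\sigma\mid\cK_{\bar x})$, and we conclude that
\begin{equation}\label{eq:limit}
q\tr(\sigma\mid\cK_{\bar x})=\lim_{\beta\to0}I^\flat_\beta(j_!V)\qquad\text{in }\Q_\ell.
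\end{equation}

\emph{Step 2: points at which $A_1$ and $A_2$ are lisse.}
In this case $V$ comes from $G_k$, so $I^\flat_\beta(j_!V)=\tr(\sigma\mid V)\,I^\flat_\beta(j_!\Q_\ell)$. The substitution $t=\beta^{1/q}s$ exhibits $Z^\flat_\beta$ as a twist of the curve $y^q=1-s^{-mq}$. This curve has good reduction because $p\nmid mq$, so $G_k$ acts trivially on its cohomology. Therefore $\sigma$ acts on the cohomology of $Z^\flat_\beta$ like the automorphism $(s,y)\mapsto(\zeta^{\pm1}s,y)$. Its fixed points are the $q$ points over $\infty$, and they are simple. By the Lefschetz formula, $L(Z^\flat_\beta,\sigma,j_!\Q_\ell)=q-q=0$. Likewise $L(\PP^1,\sigma,j_!\Q_\ell)=2-2=0$. Now \eqref{eq:limit} gives $\tr(\sigma\mid\cK_{\bar x})=0$.

\smallskip
\emph{Step 3: the remaining points.}
By \eqref{eq:limit} it suffices to show that $V=0$, that is, that the character of $V$ vanishes. By continuity we need only consider elements $(\nu,\sigma')\in\hat\Z(1)\rtimes G_k$ with $\sigma'$ generic. Let $F'$ be the fixed field of $\sigma'$. Fix $n$, and choose $N$ such that $N\hat\Z(1)$ acts trivially on the restrictions of $A_1^\flat/\ell^n$ and $A_2^\flat/\ell^n$ to $\Gm$.

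Since $G_{F'}\cong\hat\Z$, there is a cocycle $G_{F'}\to\mu_N$ with value $\nu\bmod N$ at $\sigma'$. It is the Kummer cocycle of some $a\in F'^\times$, which we can make arbitrarily small by multiplying it by powers of $p^N$. The section defined by the point $a$ of $\Gm$ sends $\sigma'$ to $(\nu,\sigma')$ modulo $N\hat\Z(1)$. For small $a$, let $x_a$ be the point of $C$ near $x$ with $t(x_a)=a$. Step 2 applies to $x_a$, and so
\[
\tr\big((\nu,\sigma')\mid V\big)\equiv\tr(\sigma'\mid\cK^\flat_{\bar a})\equiv\tr(\sigma'\mid\cK_{\bar x_a})=0\pmod{\ell^n}.
\]
As $n$ is arbitrary, the theorem holds for curves.

\smallskip
\emph{Step 4: products.}
We use induction on the number of factors, the empty product being trivial. Let $W=C\times W_1$ and $w=(x,w_1)$, which we may assume rational. Let $k'/k$ be finite and let $W_1'\to W_{1,k'}$ be an \'etale covering. Pull $\cK$ back to $C\times W_1'$ and take the derived direct image on $C_{k'}$. By the Leray spectral sequence the result is invisible. By the case of curves, its stalk at $x$ has character zero. By proper base change, this stalk is the cohomology of $\{x\}\times W_1'$ with values in $\cK$. Thus $\cK|_{\{x\}\times W_1}$ is invisible, and the induction hypothesis applies. \qed

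\section{The retraction}\label{sec:retraction}

\subsection{Specialization}

\begin{lemma}\label{lem:specialize}
Let $k$ be the function field of a smooth connected variety $S$ over $\Qb$, and let $W$ be a product of proper hyperbolic curves over $k$. Let $X\to W$ and $Y\to W$ be cohomologically equivalent. After shrinking $S$, there are models $\mathcal X\to\mathcal W\leftarrow\mathcal Y$ over $S$ whose fibres over every closed point $s$ satisfy \eqref{eq:equiv} for all finite extensions $k'/k(s)$, all \'etale coverings of $\mathcal W_{s,k'}$, and all $i$ and $\ell$.
\end{lemma}

\begin{proof}
Choose models such that $\mathcal W$ is a product of smooth proper curves over $S$. Identify an algebraic closure of $\Qb$ with $\CC$. A morphism of complex varieties is a locally trivial topological fibration over a dense Zariski-open subset of the target (\cite{Ve} Cor.~5.1). So we may assume that $\mathcal X(\CC)$ and $\mathcal Y(\CC)$ are locally trivial over $S(\CC)$.

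Let $W'\to\mathcal W_{s,k'}$ be an \'etale covering. Since $\mathcal W$ is proper over $S$, it extends to an \'etale covering $\mathcal W'\to\mathcal W\times_SS'$, where $(S',s')\to(S,s)$ is a connected \'etale neighbourhood with $k(s')=k'$ (\cite{Art} Thm.~3.1). The spaces of complex points of $\mathcal X\times_{\mathcal W}\mathcal W'$ and $\mathcal Y\times_{\mathcal W}\mathcal W'$ are again locally trivial over $S'(\CC)$. By the comparison theorem between \'etale and classical cohomology, the higher direct images of $\Q_\ell$ on $S'$ are lisse, and their stalks are the cohomology groups of the fibres. By assumption, these lisse sheaves for $\mathcal X$ and for $\mathcal Y$ are isomorphic at the generic point of the normal scheme $S'$. Hence they are isomorphic on $S'$, and in particular at $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
By Lemma~\ref{lem:equiv}, $f$ and $g$ are cohomologically equivalent, and we only use this property. We may assume that $k$ is finitely generated over $\Qb$. After a finite extension of $k$, each factor of $W$ has a geometrically connected \'etale covering of genus at least $2$. We base change to the product of these coverings and then compactify the factors. So we may assume that $W$ is proper.

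Choose models as in Lemma~\ref{lem:specialize}. For every closed point $s\in S$, the virtual sheaf
\[
\cK=[Rf_{s*}\Q_\ell]-[Rg_{s*}\Q_\ell]
\]
on $\mathcal W_s$ is invisible. By Theorem~\ref{thm:local}, its stalks at closed points have rank zero. By a theorem of Laumon \cite{La}, the complexes $Rf_{s*}\Q_\ell$ and $Rf_{s!}\Q_\ell$ have the same Euler characteristic at every point, and likewise for $g_s$. Hence the constructible function $w\mapsto\chi(f^{-1}(w))-\chi(g^{-1}(w))$ on $\mathcal W$ vanishes at all closed points. So it vanishes identically.
\end{proof}

\subsection{Construction and functoriality}
The following precise form of Theorem~\ref{thm:main} extends \cite{SS} Thm.~4.7.

\begin{theorem}\label{thm:retraction}
Let $X$ and $Y$ be admissible varieties over a generalized sub-$p$-adic field $k$. For every isomorphism $\gamma:X_\et\to Y_\et$ in $\Hk$ there is a unique $k$-isomorphism $r(\gamma):X\to Y$ such that
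\[
h_\et\, r(\gamma)_\et=h_\et\,\gamma\quad\text{in }\Hk
\]
for all dominant morphisms $h:Y\to C$ to hyperbolic curves. We have $r(\alpha_\et)=\alpha$ for all $k$-isomorphisms $\alpha$, and $r(\gamma_2\gamma_1)=r(\gamma_2)r(\gamma_1)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:maps} and Lemma~\ref{lem:pi1}, for each $h$ there is a unique dominant morphism $\gamma^*h:X\to C$ with $(\gamma^*h)_\et=h_\et\gamma$. The condition on $r(\gamma)$ says that $h\,r(\gamma)=\gamma^*h$. We extend the notation $\gamma^*$ componentwise to morphisms to products of hyperbolic curves with dominant components.

Let $a:X\to V$ and $b:Y\to W$ be morphisms to products of hyperbolic curves which exhibit $X$ and $Y$ as the normalizations of locally closed subvarieties $X_0$ and $Y_0$. A component of $a$ or $b$ which is not dominant is constant with rational value, and we omit it. Consider
\[
f=(a,\gamma^*b):X\to V\times W,\qquad g=\big((\gamma^{-1})^*a,b\big):Y\to V\times W.
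\]
By Lemma~\ref{lem:pi1}(b) we have $f_\et=g_\et\gamma$. Since $X\to X_0$ is finite and birational, $f(X)$ is closed in $X_0\times W$, and $X$ is the normalization of the reduced subscheme $f(X)$. Likewise $Y$ is the normalization of the locally closed subvariety $g(Y)$. By Theorem~\ref{thm:fibres} we have $f(X)=g(Y)$. So there is an isomorphism $r(\gamma):X\to Y$ with $g\,r(\gamma)=f$. In particular $b\,r(\gamma)=\gamma^*b$. This equation determines the isomorphism $r(\gamma)$, because $b$ is birational onto its image.

Given $h:Y\to C$, repeat the construction with $(b,h)$ in place of $b$. The resulting isomorphism satisfies the same equation, so it is $r(\gamma)$. Hence $h\,r(\gamma)=\gamma^*h$. This proves existence and uniqueness. The remaining assertions follow from uniqueness, since $(\alpha_\et)^*h=h\alpha$ and $(\gamma_2\gamma_1)^*h=\gamma_1^*(\gamma_2^*h)$.
\end{proof}

\section{A one-sided version of the main result}\label{sec:onesided}

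In this section we prove Theorem~\ref{thm:onesided}. Theorem~\ref{thm:fibres} will give a birational map, but it does not exclude exceptional fibres of Euler characteristic $0$ or $1$. We exclude them by Hodge theory. For a smooth variety $X$ let
\[
h_i^a(X)=\dim\operatorname{gr}^a_{\mathrm{Fil}}H^i_{\mathrm{dR}}(X),
\]
where $\mathrm{Fil}$ is the Hodge filtration of \cite{De}. These numbers do not change under extension of the base field.

\begin{lemma}\label{lem:hodge}
Let $X$ and $Y$ be smooth varieties over a generalized sub-$p$-adic field $k$. If $X_\et\cong Y_\et$ in $\Hk$, then $h^a_i(X)=h^a_i(Y)$ for all $a$ and $i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:equiv} with $W=\Spec k$, enlarge $k$, and choose models as in Lemma~\ref{lem:specialize}. After shrinking $S$, the models have compactifications with relative normal crossing boundary and locally free logarithmic Hodge cohomology. Then the numbers $h^a_i$ are constant on $S$. The fibres over a closed point $s$ have isomorphic $p$-adic cohomology as $G_{k(s)}$-modules. By the de Rham comparison theorem for open varieties \cite{Bei}, the functor $D_{\mathrm{dR}}$ recovers their filtered de Rham cohomology from these modules.
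\end{proof}

\begin{lemma}\label{lem:open}
Let $X$ be a smooth connected complex variety, and let $Z\subset X$ be a non-empty closed subset of codimension $c\ge1$. Then $h^a_i(X\smallsetminus Z)\ne h^a_i(X)$ for some $a$ and some $i\le2c$.
\end{lemma}

\begin{proof}
Removing a closed subset of codimension greater than $c$ does not change the cohomology in degrees $\le2c$. So we may assume that $Z$ is smooth of pure codimension $c$. With $U=X\smallsetminus Z$, the Gysin sequence is an exact sequence of mixed Hodge structures
\[
0\to H^{2c-1}(X)\to H^{2c-1}(U)\to H^0(Z)(-c)\to H^{2c}(X)\to H^{2c}(U)\to H^1(Z)(-c).
\]
Suppose that all the numbers in question agree. Equality in degree $2c-1$ shows that $H^0(Z)(-c)$ injects into $H^{2c}(X)$. Let $N$ be the image of the last arrow. Equality in degree $2c$ shows that $N$ and $H^0(Z)(-c)$ have graded pieces of the same dimensions for $\mathrm{Fil}$. So $N(c)$ is a non-zero mixed Hodge substructure of $H^1(Z)$ with $\mathrm{Fil}^1=0$. But only the types $(1,0)$, $(0,1)$ and $(1,1)$ occur in $H^1(Z)$, and the first two occur equally often in any substructure. This is a contradiction.
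\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Let $\gamma:X_\et\to Y_\et$ be an isomorphism in $\Hk$. Let $b:Y\to Y_0\subset W$ be as in the proof of Theorem~\ref{thm:retraction}. The definition of $\gamma^*$ only requires $X$ to be normal, so we have a morphism $f=\gamma^*b:X\to W$ with $f_\et=b_\et\gamma$. By Theorem~\ref{thm:fibres},
\begin{equation}\label{eq:count}
\chi\big(f^{-1}(w)\big)=\#\,b^{-1}(w)
\end{equation}
for all geometric points $w$. Hence $f(X)$ contains $Y_0$. Since $X$ is irreducible and $\dim X\le\dim Y$, the dimensions agree and $f(X)$ lies in the closure of $Y_0$. So $X_1=f^{-1}(Y_0)$ is open in $X$. The morphism $X_1\to Y_0$ is generically finite, and birational by \eqref{eq:count}. It lifts to a birational morphism $\alpha:X_1\to Y$ to the normalization.

Let $X_2\subset X_1$ be the locus where $\alpha$ is quasi-finite. By Zariski's main theorem, $\alpha$ identifies $X_2$ with an open subscheme of $Y$. Over a point of codimension $1$ of $Y_0$, the fibre of $f$ is finite for reasons of dimension. It therefore lies in $X_2$, and by \eqref{eq:count} it maps onto the fibre of $b$. So $Y\smallsetminus X_2$ has codimension at least $2$. With Lemma~\ref{lem:hodge} we obtain
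\[
h^a_i(X_2)=h^a_i(Y)=h^a_i(X)\qquad\text{for }i\le2.
\]
Embed $k$ into $\CC$. By Lemma~\ref{lem:open}, the set $X\smallsetminus X_2$ contains no divisor. The locus where $\alpha$ is not \'etale is the zero set of a Jacobian determinant and is disjoint from $X_2$. Hence it is empty, and $X_1=X_2$. Now \eqref{eq:count} shows that the open immersion $\alpha$ is surjective, so $X_1\cong Y$.

Finally, $h^a_i(X_1)=h^a_i(Y)=h^a_i(X)$ for all $a$ and $i$. A second application of Lemma~\ref{lem:open} gives $X_1=X$.
\end{proof}

\begin{thebibliography}{Mo03}

\bibitem[Ar]{Ar} D. Arapura, \emph{Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem[Art]{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BPR]{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

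\bibitem[Bei]{Bei} A. Beilinson, \emph{$p$-adic periods and derived de Rham cohomology}, J. Amer. Math. Soc. \textbf{25} (2012), 715--738.

\bibitem[Be90]{Be90} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

\bibitem[Be93]{Be93} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[Be15]{Be15} V. Berkovich, \emph{Finiteness theorems for vanishing cycles of formal schemes}, Israel J. Math. \textbf{210} (2015), 147--191.

\bibitem[Ca]{Ca} M. Carlson, \emph{Elementary anabelian varieties are anabelian}, arXiv:2604.24898 (2026).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[vD]{vD} R. van Dobben de Bruyn, \emph{A variety that cannot be dominated by one that lifts}, Duke Math. J. \textbf{170} (2021); arXiv:1902.07885.

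\bibitem[Ho]{Ho} Y. Hoshi, \emph{A note on an anabelian open basis for a smooth variety}, Tohoku Math. J. \textbf{72} (2020), 537--550.

\bibitem[La]{La} G. Laumon, \emph{Comparaison de caract\'eristiques d'Euler--Poincar\'e en cohomologie $\ell$-adique}, C. R. Acad. Sci. Paris S\'er. I \textbf{292} (1981), 209--212.

\bibitem[Le]{Le} E. Lepage, \emph{Resolution of nonsingularities for Mumford curves}, Publ. RIMS \textbf{49} (2013), 861--891; arXiv:1111.5342.

\bibitem[Mo99]{Mo99} S. Mochizuki, \emph{The local pro-$p$ anabelian geometry of curves}, Invent. Math. \textbf{138} (1999), 319--423.

\bibitem[Mo03]{Mo03} S. Mochizuki, \emph{Topics surrounding the anabelian geometry of hyperbolic curves}, in: Galois groups and fundamental groups, MSRI Publ. \textbf{41} (2003), 119--165.

\bibitem[MT]{MT} S. Mochizuki, S. Tsujimura, \emph{Resolution of nonsingularities, point-theoreticity, and metric-admissibility for $p$-adic hyperbolic curves}, preprint, version of March 2024.

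\bibitem[OA]{OA} OpenAI, \emph{\'Etale covers with a prescribed exterior sheet}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SS]{SS} A. Schmidt, J. Stix, \emph{Anabelian geometry with \'etale homotopy types}, Ann. of Math. \textbf{184} (2016), 817--868; arXiv:1504.01068.

\bibitem[Ta97]{Ta97} A. Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. \textbf{109} (1997), 135--194.

\bibitem[Ta04]{Ta04} A. Tamagawa, \emph{Resolution of nonsingularities of families of curves}, Publ. RIMS \textbf{40} (2004), 1291--1336.

\bibitem[Tate]{Tate} J. Tate, \emph{$p$-divisible groups}, in: Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\end{thebibliography}

\end{document}
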